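\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\vac}{\circ}
\newcommand{\hd}{\operatorname{hd}}
\newcommand{\ZN}{\mathbb Z/N\mathbb Z}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Multiline Processes for the Inhomogeneous TASEP]
{Multiline Processes for the Inhomogeneous\\ TASEP with Any Number of Species}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct explicit Markov chains on multiline queues that have monomial stationary weights and lump to the inhomogeneous multispecies TASEP on a ring. Ayyer and Linusson did this for three species. We allow any number of species, and every particle may have its own jump rate. First, we give a chain whose transitions involve two adjacent columns and whose rows are all TASEPs in equilibrium. Secondly, we give a minimal chain, in which each jump of the TASEP has exactly one lift and there are no other transitions. We also show that with four or more species the ringing paths of Ferrari and Martin cannot produce these weights in general.
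\end{abstract}

\maketitle

\section{Introduction}

In the multispecies totally asymmetric simple exclusion process (TASEP) on $\ZN$, the sites carry letters of classes $1,\dots,n$, and a particle may overtake its left neighbour if that neighbour has a larger class. For equal rates, Ferrari and Martin \cite{FM} found the stationary distribution by lifting the process to a Markov chain on multiline queues.

Lam and Williams \cite{LW} let class $i$ jump with rate $x_i$. Ayyer and Linusson \cite[Conjecture 2.10]{AL} conjectured that this process also lifts to multiline queues, with an explicit monomial as the stationary weight of each. For $n=3$ they built two such chains \cite[Theorems 3.3 and 5.5]{AL}. The first uses the ringing paths of Ferrari and Martin, and the second, the coupe process, is minimal. They doubted that the first extends to $n\ge4$ and hoped that the second does.

Arita and Mallick \cite{AM} then proved, by a matrix product, that the monomials add up to the correct probabilities for every $n$. Given this, a lift exists for a trivial reason, since one can resample the whole multiline queue after each jump. As far as we know, no combinatorial transition rule has been given for $n\ge4$.

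We give such rules for every $n$ and all multiplicities, and we do so for a larger model in which \emph{each particle} has its own rate. For this model the stationary distribution itself appears to be new. In Section~\ref{S:tower} we define the tower process and prove that it lumps to the TASEP and has monomial stationary weights, Theorem~\ref{T:main}. The rate of each transition is a single variable. In Section~\ref{S:rows} we show that every row is a multispecies TASEP in equilibrium, and we compute the partition function. In Section~\ref{S:min} we obtain a minimal chain, Theorem~\ref{T:min}. Finally, in Section~\ref{S:ring} we prove that for $n\ge4$ the ringing paths have to be replaced, whatever the multiplicities. The proofs do not use the results of \cite{AM}.

We do not treat rates that depend on the overtaken particle. Remark~\ref{R:opt} shows that our rates are exactly those for which the projections underlying the Ferrari--Martin construction are lumpings.

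\subsection{Background on inhomogeneous TASEPs}
With one class of particles, individual rates give a stationary distribution of product form, see Benjamini, Ferrari and Landim \cite{BFL}, Krug and Ferrari \cite{KF} and Evans \cite{E}. Theorem~\ref{T:main} contains this formula on the ring, as well as the theorem of Arita and Mallick. A second proof of the latter, by Linusson and Martin, is announced in \cite{AL}, but we have not seen it. For rates depending on the class, Aas and Sj\"ostrand \cite{AS} wrote the weights as products over vacancies, as we shall do, and found the partition function.

Cantini \cite{C} studied rates $x_i-y_j$ that depend on both exchanged species. With one particle of each species, Kim and Williams \cite{KW} expressed many stationary weights as products of Schubert polynomials, and Defant \cite{D} recently proved Schubert positivity in general. Among chains that lump to an inhomogeneous process, the closest to ours after \cite{AL} are those of Mandelshtam \cite{M}, for $n=3$ with a rate for each pair of classes, and of Ayyer and Martin \cite{AyM}, for the PushTASEP with rates attached to the sites.

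The description of multiline queues by priority queues and the use of time reversal are taken from \cite{FM}, see also \cite{EFM}. Matching incoming with outgoing transitions is known as pairwise balance \cite{SRB}, and was used for lifts of the TASEP by Duchi and Schaeffer \cite{DS} and in \cite{AL}. Our analysis of two adjacent columns is a bijective counterpart of the local cancellation in matrix product proofs such as \cite{AM}.

\section{Individual Rates and Labelled Multiline Queues}\label{S:def}

All Markov chains in this paper are finite and run in continuous time. Given positive weights $W$ on the states, the {\bf flow} of a transition is its rate times the weight of the state it leaves. The weights are stationary if they satisfy the {\bf master equation}, which says that at every state the incoming and the outgoing flows have the same sum. A chain with positive stationary weights has no transient states.

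A chain {\bf lumps} to a second chain via a surjection $B$ if, for every state $Q$ and every $w\ne B(Q)$, the total rate from $Q$ into $B^{-1}(w)$ equals the rate from $B(Q)$ to $w$.

\subsection{Multitype TASEP with individual rates}
Fix $n\ge2$ and positive integers $m=(m_1,\dots,m_n)$ with sum $N$, and let $M_r=m_1+\dots+m_r$. For $1\le r<n$, let $P_r$ be a set of $m_r$ distinguishable {\bf particles} of class $r$. The remaining $m_n$ sites are vacant. They carry the letter $\vac$, which has class $n$. We write $|a|$ for the class of a letter $a$, and $a\prec b$ if $|a|<|b|$. Every particle $p$ has a rate $x_p>0$, and we put $t_p=1/x_p$.

Particles of the same class never pass each other, so we fix a cyclic order on each $P_r$. Let $\Omega_r$ be the set of words indexed by $\ZN$ that contain every particle of class at most $r$ once, each class in its cyclic order, and $\vac$ elsewhere. Thus $\Omega_0$ consists of the word $\vac\cdots\vac$. A word $w$ has a {\bf descent} at $j$ if $w_j\prec w_{j-1}$, and an {\bf ascent} at $j$ if $w_{j-1}\prec w_j$.

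\begin{definition}
The {\bf TASEP with individual rates} is the Markov chain on $\Omega_{n-1}$ in which cyclically adjacent letters are exchanged according to
\[
a\,b\to b\,a\quad\text{with rate $x_b$ if } b\prec a.
\]
\end{definition}

From now on we just call it the TASEP. The model of \cite{AL} is obtained by letting $x_p$ depend only on $|p|$ and forgetting the labels.

\subsection{Labelled multiline queues}
Fix $1\le r<n$, and call a particle {\bf old} if its class is less than $r$. A {\bf queue} for row $r$ is an infinite word $K$ that consists of finitely many old particles, in weakly increasing order of class, followed by the particles of $P_r$ repeated forever in their cyclic order. Its first letter is its {\bf head} $\hd K$, and $K^-$ is $K$ with the head removed. For an old particle $a$, we obtain $K+a$ by inserting $a$ immediately before the first letter of larger class. We put $K+\vac=K$.

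\begin{definition}\label{D:comp}
A pair $(u,v)\in\Omega_{r-1}\times\Omega_r$ is {\bf compatible} if there are queues $K_j$, $j\in\ZN$, such that for each $j$, with $c_j=\hd(K_{j-1}+u_j)$,
\begin{equation}\label{eq:rec}
(v_j,K_j)=(\vac,\;K_{j-1}+u_j)\quad\text{or}\quad (v_j,K_j)=\bigl(c_j,\;(K_{j-1}+u_j)^-\bigr).
\end{equation}
The particle $c_j$ is the {\bf colour} of column $j$. The weight of the pair is
\[
W(u,v)=\prod_{j:\,v_j=\vac}t_{c_j}.
\]
\end{definition}

In words, $u_j$ arrives in column $j$, and then the head of the queue either waits or is served. If $v_j$ has class $r$, then $K_j$ contains no old particle and begins with the successor of $v_j$. Hence $(u,v)$ determines all the queues and colours.

\begin{definition}
A {\bf labelled multiline queue} is a sequence $Q=(w^1,\dots,w^{n-1})$ with $w^r\in\Omega_r$ such that all pairs $(w^{r-1},w^r)$ are compatible, where $w^0=\vac\cdots\vac$. We draw $w^r$ as row $r$, counted from the top. The cell $(r,j)$ gets the colour $c_{r,j}$ and the queue $K_{r,j}$ from the pair $(w^{r-1},w^r)$. The {\bf projection} of $Q$ is $B(Q)=w^{n-1}$, and its {\bf weight} is
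\begin{equation}\label{eq:weight}
W(Q)=\prod_{\text{vacancies }(r,j)}t_{c_{r,j}}.
\end{equation}
\end{definition}

\noindent{\bf Example.} Let $P_1=\{1\}$, $P_2=\{2,2'\}$ and $N=4$. Two labelled multiline queues project to $\vac\,1\,2\,2'$. With the colours of the vacancies as subscripts, they are
\[
\begin{array}{cccc}\vac_1&1&\vac_1&\vac_1\\ \vac_2&1&2&2'\end{array}
\qquad\text{and}\qquad
\begin{array}{cccc}1&\vac_1&\vac_1&\vac_1\\ \vac_1&1&2&2'\end{array}
\]
and their weights are $t_1^3t_2$ and $t_1^4$.

\subsection{Comparison with bully paths}
An ordinary multiline queue is a choice of $M_r$ occupied cells in row $r$, for each $r<n$. The bully-path rule assigns classes row by row. The particles of row $r-1$ are taken in increasing order of class. Each steps down and moves cyclically to the right until it is at an occupied cell that has not yet been claimed, and gives that cell its class. The $m_r$ unclaimed cells get class $r$. A vacancy is {\bf $i$-covered} if $i$ is the smallest class of a path through it. Neither the classes nor the covering depend on the order chosen within a class \cite[Section 2.3]{AL}.

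\begin{lemma}\label{L:bully}
Let $u\in\Omega_{r-1}$ and let $S$ be a set of $M_r$ columns. Exactly $m_r$ words $v$ with their particles on $S$ are compatible with $u$, and they differ by cyclic relabelling of $P_r$. Their classes are those given by the bully-path rule. For $i<r$, a vacancy is $i$-covered if and only if its colour has class $i$.
\end{lemma}

\begin{proof}
The number $\ell_j$ of old particles in $K_j$ must satisfy
\[
\ell_j=\max\bigl(\ell_{j-1}+\mathbf 1_{u_j\ne\vac}-\mathbf 1_{j\in S},\,0\bigr).
\]
One lap of this recursion is a map of the form $\ell\mapsto\max(\ell-m_r,\ell^*)$, which has a unique fixed point. So there is a unique periodic solution. Summing its increments shows that exactly $m_r$ columns of $S$ find no old particle to serve. These must carry class $r$. Choose the label in one of them and run \eqref{eq:rec} for one lap from there. The queue returns to its initial value, and each class leaves in the order in which it arrived, so $v\in\Omega_r$.

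During this lap an old particle is served in the first column of $S$, from its arrival onwards, that is not taken by a smaller class or by an earlier arrival of its own class. This is the bully-path rule. The paths through a vacancy are those of the old particles waiting there, which gives the last claim.
\end{proof}

It follows that the ordinary multiline queues are the orbits of the labelled ones under cyclic relabelling of the classes, and that each orbit has $m_1\cdots m_{n-1}$ elements. Suppose that $x_p=x_{|p|}$ for all $p$, and let $z_{r,i}$ be the number of $i$-covered vacancies in row $r$. Then $W(Q)$ is a constant multiple of
\begin{equation}\label{eq:AL}
\prod_{i<r}\left(\frac{x_r}{x_i}\right)^{z_{r,i}},
\end{equation}
and so is the weight conjectured in \cite{AL}. Both of our chains commute with cyclic relabelling. For such rates they are therefore also chains on ordinary multiline queues.

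The next lemma will give irreducibility of both chains.

\begin{lemma}\label{L:irr}
The map $B$ is onto. If a chain on labelled multiline queues has positive stationary weights and lumps to the TASEP via $B$, then both chains are irreducible.
\end{lemma}

\begin{proof}
Given $w$, let $w^r$ be $w$ with all classes larger than $r$ replaced by $\vac$. These rows are compatible, with every old particle served on arrival. So $B$ is onto, and under the hypothesis neither chain has transient states.

For the TASEP it is then enough to connect any two words by exchanges of adjacent letters of different classes, in either direction. If each class appears in the same linear order in the two words, this can be done without using the pair of sites $(N,1)$. To shift the linear order of one class cyclically, bring its first particle to site $1$ and a vacancy to site $N$, and exchange them. Hence the TASEP is irreducible.

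Now let $(u,v)$ be compatible, with $|v_1|\ge\dots\ge|v_N|$. After the last particle of class $r$ in $v$, no old particle is waiting. Each later column serves an old particle, which must therefore arrive in that same column. So $u$ is $v$ with class $r$ erased. By induction, a weakly decreasing word has only one preimage under $B$. This preimage can be reached from every state, by lifting a path of the TASEP. As there are no transient states, the chain is irreducible.
\end{proof}

\section{Tower process with any number of species}\label{S:tower}

\subsection{Moves on two rows}
Fix a compatible pair $(u,v)$ and a column $j$, and write
\[
K=K_{j-2},\qquad u_{j-1}u_j=ab,\qquad L=K+a,\qquad e=c_{j-1}=\hd L.
\]
There is a {\bf preemption} at $j$ if $b\prec e$, or equivalently if $b\prec a$ and $b\prec\hd K$. There is an {\bf opening} at $j$ if there is no preemption at $j$, $v_{j-1}$ is a particle and $v_j=\vac$. We use four operations on columns $j-1$ and $j$.
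\[
\begin{array}{l|l|l|l}
 &\text{condition}&u_{j-1}u_j&v_{j-1}v_j\\ \hline
\text{(A) advance}&\text{no preemption}&\text{unchanged}&{\vac}\,e\to e\,{\vac}\\
\text{(C) carry}&\text{preemption}&ab\to ba&gb\to bg,\ \ g\in\{\vac,e\}\\
\text{(P) pull}&\text{preemption, }v_{j-1}=\vac&ab\to ba&\text{unchanged}\\
\text{(F) free}&\text{no preemption, }b\prec a&ab\to ba&\text{unchanged}
\end{array}
\]
The operations (A) and (C) apply only when $v_{j-1}v_j$ has the form shown.

\begin{lemma}\label{L:local}\hspace{1cm}
\begin{enumerate}
\item Each operation gives a compatible pair and changes no queue except $K_{j-1}$. Operation {\rm(A)} multiplies the weight by $x_e/x_f$, where $f$ is the new colour of column $j$. Operation {\rm(P)} multiplies it by $x_e/x_b$. Operations {\rm(C)} and {\rm(F)} preserve it.
\item The word $v$ has a descent at $j$ if and only if {\rm(A)} or {\rm(C)} applies.
\item Operation {\rm(A)} is a bijection onto the compatible pairs with an opening at $j$.
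\item Every compatible pair whose upper word has an ascent at $j$ arises in exactly one way from one of {\rm(C)}, {\rm(P)} and {\rm(F)}.
\end{enumerate}
\end{lemma}

\begin{proof}
Insertions of letters of different classes commute. Moreover, for any queue $H$ and arriving letter $d$,
\begin{equation}\label{eq:rules}
\begin{array}{ll}
H+d=dH&\text{if }d\prec\hd H,\\
\hd(H+d)=\hd H\ \text{ and }\ (H+d)^-=H^-+d\quad&\text{otherwise.}
\end{array}
\end{equation}
To check compatibility, it suffices to show that the two new columns lead from $K$ to the same queue $K_j$ as the old ones.

Suppose that there is no preemption. By \eqref{eq:rules}, serving only in column $j$ and serving only in column $j-1$ both release $e$ and lead to $K_j=L^-+b$. The absence of a preemption depends only on $K$, $a$ and $b$, so (A) is a bijection as claimed in (3). It replaces a vacancy of colour $e$ by one of colour $f$. We also have $|c_{j-1}|\le|c_j|$, so $v$ has a descent at $j$ exactly when $v_{j-1}v_j={\vac}\,e$.

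Next, let $b\prec a$, and compare the upper words $ab$ and $ba$, starting from the same queue $K$. If $b\not\prec\hd K$, then also $a\not\prec\hd K$. In both orders $c_{j-1}=\hd K$. For either choice of $v_{j-1}$, the queue $K_{j-1}+u_j$ is the same in both orders, by \eqref{eq:rules}. So (F) is a bijection between the two sets of pairs, and it preserves all colours.

If $b\prec\hd K$, then the order $ab$ has a preemption. For each order there are four ways to serve, and \eqref{eq:rules} gives the following results.
\[
\begin{array}{c|cccc|cccc}
u_{j-1}u_j&ab&ab&ab&ab&ba&ba&ba&ba\\
v_{j-1}v_j&{\vac}\,{\vac}&{\vac}\,b&e\,b&e\,{\vac}&{\vac}\,{\vac}&{\vac}\,b&b\,{\vac}&b\,e\\ \hline
c_{j-1}c_j&eb&eb&eb&eb&bb&bb&be&be\\
K_j&bL&L&L^-&bL^-&bL&L&L&L^-
\end{array}
\]
Operation (P) takes the first and second cases to the fifth and sixth, and changes the colour of one vacancy from $e$ to $b$. Operation (C) takes the second and third cases to the seventh and eighth, and preserves the weight. This proves (1) and (4). Among the first four cases, $v$ has a descent exactly in the second and third, which completes (2).
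\end{proof}

\subsection{The Markov chain}
We say that a cell $(r,j)$ of $Q$ is a descent if $w^r$ has a descent at $j$. It is a preemption, or an opening, if the pair $(w^{r-1},w^r)$ has one at $j$. Row $1$ has no preemptions.

Let $(r,j)$ be a descent, with $b=w^r_j$, and let $s\le r$ be the largest index such that $(s,j)$ is not a preemption. Applying Lemma~\ref{L:local}(2) from row $r$ upwards, we see that the cells $(s,j),\dots,(r,j)$ are all descents and all contain $b$. We call them the {\bf tower} of $(r,j)$.

\begin{definition}\label{D:tower}
The {\bf move} at a descent $(r,j)$ exchanges the letters in columns $j-1$ and $j$ in every row of its tower. It is allowed in three cases.
\begin{itemize}
\item {\bf Jump}: $r=n-1$. The {\bf owner} of the move is $b$.
\item {\bf Free move}: $r<n-1$ and $(r+1,j)$ is not a preemption. The owner is $b$.
\item {\bf Pull}: $r<n-1$, $(r+1,j)$ is a preemption and $(r+1,j-1)$ is vacant. The owner is the colour of that vacancy.
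\end{itemize}
The {\bf tower process} is the Markov chain on labelled multiline queues in which every allowed move with owner $p$ happens with rate $x_p$.
\end{definition}

From now on a move means an allowed move. It performs (A) on the pair $(w^{s-1},w^s)$ and (C) on the pairs inside the tower. If $r<n-1$, it performs (F) or (P) on $(w^r,w^{r+1})$. So the result is again a labelled multiline queue.

\medskip
\noindent{\bf Example.} For $m=(1,1,1,1)$, here are a jump, two pulls and another jump. The last one has a tower of height two.
\begin{equation}\label{eq:ex}
\begin{aligned}
\begin{array}{cccc}\vac_1&\vac_1&\vac_1&1\\ \vac_2&\vac_2&2&1\\ \vac_3&3&2&1\end{array}
&\xrightarrow{x_3}
\begin{array}{cccc}\vac_1&\vac_1&\vac_1&1\\ \vac_2&\vac_2&2&1\\ 3&\vac_3&2&1\end{array}
\xrightarrow{x_3}
\begin{array}{cccc}\vac_1&\vac_1&\vac_1&1\\ \vac_2&2&\vac_2&1\\ 3&\vac_2&2&1\end{array}\\[6pt]
&\xrightarrow{x_2}
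\begin{array}{cccc}\vac_1&\vac_1&1&\vac_1\\ \vac_2&2&\vac_1&1\\ 3&\vac_2&2&1\end{array}
\xrightarrow{x_1}
\begin{array}{cccc}\vac_1&\vac_1&1&\vac_1\\ \vac_2&2&1&\vac_2\\ 3&\vac_2&1&2\end{array}
\end{aligned}
\end{equation}
All four moves have flow $t_1^3t_2^2$.

\medskip
We now show that the openings of a state index both its incoming and its outgoing moves.

\begin{lemma}\label{L:in}
A move $Q\to Q'$ whose tower has top cell $(s,j)$ makes that cell an opening of $Q'$. This is a bijection from the moves into $Q'$ to the openings of $Q'$. If the opening has colour $f$, the flow of the move is $x_fW(Q')$.
\end{lemma}

\begin{proof}
The first claim follows from Lemma~\ref{L:local}(3). Conversely, let $(s,j)$ be an opening of $Q'$. We can undo (A) on rows $s-1$ and $s$ in a unique way. Row $s$ has an ascent at $j$. So if $s<n-1$, then by Lemma~\ref{L:local}(4) rows $s$ and $s+1$ arise from exactly one of (C), (P) and (F). If it is (C), then row $s+1$ has an ascent at $j$, and we repeat the argument one row lower. We stop at the first (P) or (F), or at the bottom row. This constructs a move with the given opening, and every step was forced.

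Let $b$ be the particle in the tower and $p$ the owner. By Lemma~\ref{L:local}(1), the ratio $W(Q')/W(Q)$ is $x_b/x_f$ for a jump or a free move, and $(x_b/x_f)(x_p/x_b)$ for a pull. In all cases $x_pW(Q)=x_fW(Q')$.
\end{proof}

Call a cell a {\bf station} if it is a vacancy or a descent.

\begin{definition}\label{D:walk}
The {\bf relay path} from a station proceeds as follows.
\begin{itemize}
\item At a vacancy $(r,j)$, it steps to $(r,j+1)$ if that cell is not a preemption. Otherwise it stops and selects the pull at $(r-1,j+1)$.
\item At a descent $(r,j)$, it steps to $(r+1,j)$ if $r<n-1$ and that cell is a preemption. Otherwise it stops and selects the jump or free move at $(r,j)$.
\end{itemize}
\end{definition}

\begin{lemma}\label{L:out}
Following the relay path is a bijection from the openings of $Q$ to the moves out of $Q$. The colour of the opening is the owner of the move.
\end{lemma}

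\begin{proof}
A step to the right leaves a vacancy, so it reaches a vacancy or a descent. It preserves the colour by \eqref{eq:rules}. A step down also reaches a station of the same colour, by the first four cases of the table in the proof of Lemma~\ref{L:local}. By Definition~\ref{D:tower}, every move is selected at exactly one station, and the colour of that station is its owner.

Consider the possible steps into a station $(r,j)$. If it is a preemption, there is exactly one, from the descent $(r-1,j)$. If it is not a preemption and $(r,j-1)$ is vacant, there is exactly one, from that vacancy. In the remaining case there is none. The station is then not a descent, by Lemma~\ref{L:local}(2), so this case occurs exactly at the openings.

The steps form no cycle, since they never go up and every row contains a particle. Hence the stations are partitioned into paths, each of which starts at an opening and ends by selecting a move.
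\end{proof}

\begin{theorem}\label{T:main}
For every $n$, every $m$ and all positive rates $x_p$, the tower process is irreducible, has the stationary weights \eqref{eq:weight}, and lumps via $B$ to the TASEP with individual rates. In particular, the stationary distribution of the TASEP is
\[
\pi(w)=\frac1Z\sum_{Q:\,B(Q)=w}W(Q),\qquad Z=\sum_QW(Q).
\]
\end{theorem}

\begin{proof}
By Lemmas~\ref{L:in} and~\ref{L:out}, the total flow into $Q$ and the total flow out of $Q$ both equal
\[
W(Q)\sum_{\text{openings }(s,j)}x_{c_{s,j}}.
\]
So the master equation holds. Pulls and free moves do not change the bottom row. For each descent of the bottom row there is exactly one jump, and it performs the corresponding transition of the TASEP with the correct rate. Hence the chain lumps to the TASEP, and Lemma~\ref{L:irr} gives irreducibility.
\end{proof}

\section{Upper rows and the partition function}\label{S:rows}

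Replacing all particles of class larger than $r$ by vacancies gives a TASEP on $\Omega_r$. We call its tower process the tower process with $r$ rows.

\begin{theorem}\label{T:rows}
Start the tower process in its stationary distribution. Then its first $r$ rows have, as a process, the law of the stationary tower process with $r$ rows. In particular, row $r$ is a stationary TASEP on $\Omega_r$.
\end{theorem}

\begin{proof}
By Lemma~\ref{L:in}, the time reversal of the stationary process has one transition for each opening $(s,j)$, with rate $x_{c_{s,j}}$. The proof of that lemma constructs this transition from row $s$ downwards. If $s>r$, it does not change the first $r$ rows. If $s\le r$, then the opening, its colour and the effect on the first $r$ rows are determined by those rows, by the same rule as in the system with $r$ rows.

So the reversed process lumps to the reversed tower process with $r$ rows. The latter is irreducible, so the first $r$ rows have its unique stationary distribution. Reversing time again proves the first claim, and Theorem~\ref{T:main} gives the second.
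\end{proof}

\begin{remark}\label{R:opt}
Suppose that $p$ overtakes $q$ with an arbitrary rate $\rho(p,q)$, for $p\prec q$. Then erasing the classes larger than $r$ is a lumping for every $r$ if and only if $\rho(p,q)$ does not depend on $q$. Sufficiency is clear. For necessity, take $r=|p|$ and a word in which $p$ can jump, and rotate the letters of class larger than $r$ among their positions. This preserves the cyclic orders and the projected word, and it brings each $q\succ p$ in turn to the left of $p$.
\end{remark}

Let $h_d$ be the complete homogeneous symmetric polynomial, and let $\mathbf t_r$ be the list of all $t_q$ with $|q|\le r$. For rates depending only on the class, the following formula is due to Aas and Sj\"ostrand \cite{AS}.

\begin{proposition}
The partition function is
\[
Z=\prod_{r=1}^{n-1}\ \sum_{p\in P_r}h_{N-M_r}(\mathbf t_r,t_p).
\]
\end{proposition}

\begin{proof}
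Apply Theorem~\ref{T:rows} to the first $r-1$ rows of the system with $r$ rows. It shows that $Z_r=\sum_vW(u,v)$, summed over the words $v$ compatible with $u$, does not depend on $u\in\Omega_{r-1}$. Hence $Z=Z_1\cdots Z_{n-1}$.

Choose $u$ with its particles in columns $1,\dots,M_{r-1}$, in weakly increasing order of class. Class $r$ can be served only to the right of these columns, so $K_N$ contains no old particle. The old particles therefore colour consecutive intervals starting in column $1$, each of which ends where the particle is served. If we close the remaining columns into a circle, it is divided in the same way among the particles of $P_r$, in their cyclic order.

Let $k_q$ be the number of vacancies of colour $q$. These numbers are arbitrary nonnegative integers with sum $N-M_r$. Given them, $v$ is specified by the place where the circle is cut, for which there are $\sum_{p\in P_r}(k_p+1)$ choices. Thus
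\[
Z_r=\sum_{p\in P_r}\sum_k(k_p+1)\prod_{|q|\le r}t_q^{k_q}
=\sum_{p\in P_r}h_{N-M_r}(\mathbf t_r,t_p).\qedhere
\]
\end{proof}

\section{A minimal Markov chain for all $n$}\label{S:min}

The pulls and free moves are invisible in the TASEP. We now remove their clocks and let them be triggered by the jumps.

Let $\mathcal E$ be the set of all moves out of all states. A move $\alpha\colon Q\to Q'$ creates an opening of $Q'$ at the top of its tower. Let $\sigma(\alpha)$ be the move out of $Q'$ selected by the relay path from this opening. By Lemmas~\ref{L:in} and~\ref{L:out}, $\sigma$ is a permutation of the finite set $\mathcal E$, and it preserves the flow. In particular, for every jump $\alpha$ there is a least $k\ge1$ such that $\sigma^k(\alpha)$ is a jump.

\begin{definition}
The {\bf relay} of the jump $\alpha$ consists of the moves
\[
\alpha,\ \sigma(\alpha),\ \dots,\ \sigma^{k-1}(\alpha),
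\]
performed in this order as one transition. The {\bf relay process} is the Markov chain on labelled multiline queues whose transitions are the relays, each with the rate of its jump.
\end{definition}

In \eqref{eq:ex}, each move is the image under $\sigma$ of the one before it. So the first three moves form the relay of the jump of particle $3$. Relays are deterministic and do not depend on the values of the rates. They can also be computed in polynomial time, by the next lemma.

\begin{lemma}
A relay consists of at most $n^2N^2$ moves.
\end{lemma}

\begin{proof}
Let $U(Q)$ be the sum of $r-|p|$ over all cells $(r,j)$ and all old particles $p$ in $K_{r,j}$. A queue contains each old particle at most once, so $0\le U(Q)<n^2N^2$.

A move in columns $j-1$ and $j$ changes only the queues in column $j-1$. A particle $p$ in the cell $(i,j-1)$, with $i<n-1$, leaves the queue of row $i$ there and joins that of row $i+1$. Its net contribution to that column is $(i+1-|p|)-(i-|p|)=1$. So a pull or a free move changes $U$ by the change in the number of occupied cells of column $j-1$. After the move, this column is occupied in every row of the tower, and before it the top one of these cells was vacant. Hence every move of a relay after the first increases $U$.
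\end{proof}

\begin{theorem}\label{T:min}
For every $n$, every $m$ and all positive rates $x_p$, the relay process is irreducible, has the stationary weights \eqref{eq:weight}, and lumps via $B$ to the TASEP with individual rates. It is minimal: $B$ induces a rate-preserving bijection from the transitions out of $Q$ to the transitions out of $B(Q)$.
\end{theorem}

\begin{proof}
Only the first move of a relay changes the bottom row. This proves minimality and lumping.

Put $\tau(\alpha)=\sigma^k(\alpha)$, with $k$ as above. This is the first return map of a permutation to a subset, so it is a permutation of the jumps, and it preserves the flow. The relay of $\alpha$ ends in $Q$ if and only if $\tau(\alpha)$ is a jump out of $Q$. Hence $\tau$ is a flow-preserving bijection from the relays into $Q$ to the relays out of $Q$. So the master equation holds, and Lemma~\ref{L:irr} gives irreducibility.
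\end{proof}

For $m=(1,1,1)$ this is the coupe process of \cite{AL}. For other multiplicities with $n=3$ the two chains need not agree.

\section{Ringing paths with four or more species}\label{S:ring}

In this section the multiline queues are ordinary ones, and class $i$ has rate $x_i$. A {\bf ringing path} starts in a column $j_{n-1}$ of the bottom row. It continues with $j_{r-1}=j_r$ if $(r,j_r)$ is occupied, and with $j_{r-1}=j_r+1$ otherwise. In the corresponding transition, each particle on the path moves one step to the left if that cell is vacant. For $n=3$ these transitions can be given rates that produce the weights \eqref{eq:AL}, by \cite[Theorem 3.3]{AL}. It is reported in \cite[Section 5]{AL} that rates of the form $x_i$ cannot give monomial weights for $N=n=4$. For the weights \eqref{eq:AL} we can exclude all rates, in every case with $n\ge4$.

\begin{proposition}\label{P:ring}
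Let $n\ge4$, let $m$ be arbitrary, and let
\[
x_1=1,\qquad x_2=\varepsilon,\qquad x_3=\dots=x_{n-1}=\varepsilon^3,
\]
where $0<\varepsilon<1/n$. No assignment of nonnegative rates to the ringing path transitions gives a chain that lumps to the TASEP via the bully-path projection and has the stationary weights \eqref{eq:AL}.
\end{proposition}

\begin{proof}
We first describe the transitions into a state, following \cite{FM}. Extend the ringing path to $j_0$ by the same rule, and put $g_r=j_{r-1}-1$. Then $(r,g_r)$ is occupied after the transition if and only if $(r,j_r)$ was occupied before it. So, in the new state, $g_{r+1}=g_r$ if $(r,g_r)$ is occupied and $g_{r+1}=g_r-1$ otherwise. The earlier state is recovered by moving each particle on this path one step to the right, if that cell is vacant. Thus an incoming transition is determined by $g_1$.

Let $D$ be the state in which row $1$ occupies the columns $1-m_1,\dots,0$, and each row $r\ge2$ occupies the columns $1-M_r,\dots,-1$ and $1$. Its only covered vacancy is $(2,0)$, so its weight is $\varepsilon$. Let $\delta=1$ if $m_1\ge2$ and $\delta=0$ otherwise. In the projection of $D$, the first class particles are in the columns $1-m_1,\dots,-1$ and $1$, and $1+\delta$ of them can jump. By lumping, the flow out of $D$ is at least $(1+\delta)\varepsilon$.

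We list the incoming transitions. Every factor $x_r/x_i$ in \eqref{eq:AL} is at most $1$, so any covered vacancies that we find give an upper bound for the weight of the earlier state.
\begin{enumerate}
\item[(a)] $1-m_1\le g_1\le-2$. The path goes straight down and nothing moves.
\item[(b)] $g_1=-1$ and $m_1\ge2$. In every row $r\ge2$, the particle in column $-1$ came from column $0$. The vacancy $(2,-1)$ was $1$-covered, so the weight was at most $\varepsilon$.
\item[(c)] $g_1\in\{0,1\}$. Then $g_2=0$, and in every row $r\ge3$ the particle in column $-1$ came from column $0$. The vacancy $(3,-1)$ lay directly below a particle, so the weight was at most $x_3/x_2=\varepsilon^2$.
\item[(d)] $g_1=k$ with $2\le k\le n-1$. Since $N-M_r\ge n-r$, the path runs diagonally through vacancies to $(k,1)$, and then straight down. In every row $r\ge k$ the particle in column $1$ came from column $2$, except in the bottom row when $m_n=1$. Unless nothing moved, the first class bully path from $(1,0)$ passed through the vacancies $(2,0)$ and $(k,1)$ and ended in column $2$. So the weight was at most $\varepsilon^2$.
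\item[(e)] $n\le g_1\le N-m_1$. Then $g_r\ge2$ for all $r$. If the path meets a particle, it first does so in a column $g_r\le N-M_{r-1}-1\le N-2$. The next column is occupied in that row and in all lower rows, so nothing moves.
\end{enumerate}
Every incoming transition that is not a loop changes the projected word. By lumping, its rate is at most $1$. The flow into $D$ is therefore at most $\delta\varepsilon+n\varepsilon^2<(1+\delta)\varepsilon$, and the master equation fails at $D$.
\end{proof}

\end{document}
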